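\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\eps}{\varepsilon}

\title{Sparse incomparability for the Shannon capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that for every graph $G$ and every $g$, the Shannon capacity of the
complement of $G$ is the supremum of the capacities of the complements of graphs
that have a homomorphism to $G$ and no odd cycle of length at most $g$. The same
holds simultaneously for any finite list of sums and products of graphs. Recent
work of OpenAI and of Steiner shows that such capacities are unbounded, and our
result turns this into an exact statement about every graph. As a consequence, we
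determine the growth rate in a family of constrained Ramsey problems.
\end{abstract}
\maketitle

\section{Introduction}
Graphs in this paper are finite, simple and nonempty. We write $\bar G$ for the
complement of $G$, $\alpha$ for the independence number, $\boxtimes$ for the strong
product, and $\Theta(G)=\sup_k \alpha(G^{\boxtimes k})^{1/k}$ for the Shannon
capacity. If there is a homomorphism $H\to G$, then
$\Theta(\bar H)\le\Theta(\bar G)$. In particular, $\Theta(\bar G)$ is at most the
chromatic number of $G$, so it can exceed $2$ only if $G$ has an odd cycle. It is
natural to ask how much the lengths of these cycles matter. Two things are known:
\begin{itemize}
\item One odd cycle of any length is enough to exceed $2$. Bohman and Holzman
\cite{BH03} proved that $\Theta(\bar C_{2n+1})>2$, and Zhu \cite{Z24} improved
their bound (see also Day and Johnson \cite{DJ17}). By the Lov\'asz bound
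\cite{L79}, the excess is only $O(n^{-2})$.
\item Many long odd cycles together can do much more. OpenAI \cite{O26} proved that
the multicolor Ramsey number of the triangle is superexponential, and Steiner
\cite{S26a,S26b} extended this to the family of all odd cycles up to any fixed
length. By the correspondence of \cite{EMT71,AO95,Z24}, this means that
$\Theta(\bar H)$ is unbounded on graphs $H$ with no odd cycle of length at most $g$.
\end{itemize}
We show that short odd cycles can be removed from \emph{any} graph, by splitting
vertices and deleting edges, at an arbitrarily small cost in capacity. Call a closed
walk in $G$ \emph{contractible} if it can be reduced to one vertex by repeatedly
replacing a segment $u,v,u$ with $u$. Such a walk has even length.

\begin{thm}\label{thm:main}
For every graph $G$, positive integer $g$ and $\eps>0$, there are a graph $H$ and a
homomorphism $H\to G$ such that
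\[\Theta(\bar G)-\eps<\Theta(\bar H)\le\Theta(\bar G)\]
and every closed walk of length at most $g$ in $H$ has a contractible image. In
particular, $H$ has no odd cycle of length at most $g$.
\end{thm}

For example, there are $3$-colorable graphs with no short odd cycles whose
complements have capacity arbitrarily close to $3$. Likewise, the unknown number
$\Theta(\bar C_{2n+1})$ is approached by graphs that map to $C_{2n+1}$ and whose
shortest odd cycles are as long as we please. Theorem~\ref{thm:main} is an analogue
of the sparse incomparability lemma of Ne\v set\v ril and R\"odl \cite{NR89}, which
removes short cycles while preserving obstructions to coloring.

The approximation is also compatible with the arithmetic of channels. We evaluate a
polynomial with nonnegative integer coefficients on graphs by using the disjoint
union as the sum and the strong product as the product.

\begin{thm}\label{thm:joint}
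Let $G_1,\ldots,G_r$ be graphs and let $\mathcal P$ be a finite set of nonzero
polynomials in $r$ variables with nonnegative integer coefficients. For every $g$
and $\eps>0$, there are graphs $H_1,\ldots,H_r$ with no odd cycles of length at most
$g$ and homomorphisms $H_i\to G_i$ such that, for all $p\in\mathcal P$,
\[\Theta\bigl(p(\bar G_1,\ldots,\bar G_r)\bigr)-\eps
<\Theta\bigl(p(\bar H_1,\ldots,\bar H_r)\bigr)
\le\Theta\bigl(p(\bar G_1,\ldots,\bar G_r)\bigr).\]
\end{thm}

Thus any finite system of strict inequalities between capacities of sums and products
that is satisfied by some graphs is satisfied by graphs of independence number at
most $2$. This applies to the failure of multiplicativity found by Haemers
\cite{H79} and to the failure of additivity found by Alon \cite{A98}. Moreover, the
capacity can be hidden from any bounded number of powers.

\begin{cor}\label{cor:prefix}
For every graph $X$, integer $k_0$ and $\eps>0$, there is a graph $Y$ with
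$\Theta(X)-\eps<\Theta(Y)\le\Theta(X)$ and $\alpha(Y^{\boxtimes k})\le 2^k$ for all
$k\le k_0$.
\end{cor}

Alon and Lubetzky \cite{AL06} and Chen et al.\ \cite{C26} obtained gaps between the
capacity and the first few powers that are polynomial in the number of vertices. Our
graphs are far larger, but their first powers are as small as those of any
non-complete graph can be.

\subsection*{Connection with graph Ramsey numbers}
Zhu \cite{Z24} relates the Shannon capacity to colorings of $K_n$ in which a fixed
graph $F$ has no homomorphism to any color class. For non-bipartite $F$, Steiner's
theorem shows that the resulting exponential growth rate is infinite. It becomes
finite if the color classes are also bounded from above. Let $M_k(T,F)$ be the
largest $n$ for which the edges of $K_n$ can be colored with $k$ colors so that each
color class has a homomorphism to $T$ and no homomorphism from $F$.

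\begin{cor}\label{cor:ramsey}
For every graph $T$ and every non-bipartite graph $F$,
\[\lim_{k\to\infty}M_k(T,F)^{1/k}=\Theta(\bar T).\]
In particular, for fixed $q$ and $g$, a complete graph on $(q-o(1))^k$ vertices is a
union of $k$ graphs that are $q$-colorable and have no odd cycle of length at most
$g$.
\end{cor}

So $F$ has no effect on the rate, and the trivial upper bound $q^k$ in the second
statement is asymptotically tight. Both corollaries are proved in the appendix.

The main construction is adapted from \cite{O26}. The idea of comparing two vertices
at the highest level where certain sets differ, and then selecting a color by a hat
guessing game, comes from there. Steiner's proof is also a modification of that
construction, and we do not claim that our mechanism for lengthening cycles differs
from his. The contribution here is a form that loses nothing in the rate and applies
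to an arbitrary graph. We do not improve the bounds on $\Theta(\bar C_{2n+1})$ or on
the growth of the Ramsey numbers of odd cycles. We also leave open whether even
cycles can be removed.

\begin{ques}
Can $H$ in Theorem~\ref{thm:main} be chosen with no cycles at all of length at most
$g$? Is $\Theta(\bar H)$ even unbounded on graphs $H$ with no $4$-cycle?
\end{ques}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:joint}}
Write $[n]=\{1,\ldots,n\}$. A \emph{$G$-code of length $k$} is a subset of $V(G)^k$
in which any two distinct words are adjacent in $G$ in some coordinate. These are
exactly the independent sets of $\bar G^{\boxtimes k}$.

We start with a hat guessing strategy of Butler, Hajiaghayi, Kleinberg and Leighton
\cite{BHKL08}, whose short proof we include.

\begin{prop}\label{prop:hat}
For every $q\ge1$ there are a positive integer $s$ and maps
$f,h\colon[q]^s\to[q]^s$ such that for all $a,b\in[q]^s$, some $j\in[s]$ satisfies
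$a_j=f(b)_j$ or $b_j=h(a)_j$.
\end{prop}
\begin{proof}
Let $\psi_1,\ldots,\psi_s$ be all the functions $[q]^q\to[q]$, so that $s\ge q$. For
$b\in[q]^s$, put $b^*=(b_1,\ldots,b_q)$ and $f(b)_j=\psi_j(b^*)$.

For $a\in[q]^s$, let $U(a)$ be the set of $u\in[q]^q$ with $\psi_j(u)\ne a_j$ for
all $j$. If $U(a)$ had $q$ distinct elements, some $\psi_j$ would map them onto
$[q]$, and would therefore map one of them to $a_j$. Hence
$U(a)=\{u^1,\ldots,u^t\}$ with $t<q$. Put $h(a)_j=(u^j)_j$ for $j\le t$, and choose
the other coordinates of $h(a)$ arbitrarily.

If $a_j\ne f(b)_j$ for all $j$, then $b^*=u^j$ for some $j\le t$, and for this $j$ we
have $b_j=h(a)_j$.
\end{proof}

To use the strategy on a pair of words, we need them to differ in many positions in
two opposite ways.

\begin{defn}
For $x\in[q]^m$ and $v\in[q]$, let $P_v(x)=\{i\in[m]:x_i=v\}$. A set
$S\subseteq[q]^m$ is \emph{$s$-separated} if for all $x,y\in S$ and $v\in[q]$,
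either $P_v(x)=P_v(y)$, or both $P_v(x)\setminus P_v(y)$ and
$P_v(y)\setminus P_v(x)$ have at least $s$ elements.
\end{defn}

This condition costs only a factor polynomial in $m$, which is why no capacity will
be lost.

\begin{prop}\label{prop:sep}
There is an $s$-separated set $S\subseteq[q]^m$ with $|S|\ge q^m/(m+1)^{2sq}$.
\end{prop}
\begin{proof}
Join two distinct subsets $A,B\subseteq[m]$ if $|A|=|B|$ and $|A\setminus B|<s$. The
set $A$ and each of its neighbors arise from $A$ by removing fewer than $s$ elements
and adding fewer than $s$ elements, so there are at most $(m+1)^{2s-2}$ of them.
Thus this graph has a proper coloring $\chi$ with $(m+1)^{2s-2}$ colors.

Classify the words $x\in[q]^m$ by the list of pairs
$\bigl(|P_v(x)|,\chi(P_v(x))\bigr)$ for $v\in[q]$. There are at most
$(m+1)^{(2s-1)q}$ classes, and each is $s$-separated. Take a largest one.
\end{proof}

\begin{prop}\label{prop:color}
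Let $q$ and $s$ be as in Proposition~\ref{prop:hat}, and let $S\subseteq[q]^m$ be
$s$-separated. The edges of the complete graph on $S$ can be colored with the
elements of $[m]$ so that for each $i\in[m]$:
\begin{enumerate}
\item[(i)] if $xy$ has color $i$, then $x_i\ne y_i$;
\item[(ii)] every cycle of color $i$ has two vertices with the same $i$th
coordinate.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a linear order on the subsets of $[m]$. Given distinct $x,y\in S$, let $v$ be
the largest value with $P_v(x)\ne P_v(y)$, and name the two words so that
$P=P_v(x)$ precedes $Q=P_v(y)$. Let $\lambda_1<\cdots<\lambda_s$ be the $s$ smallest
elements of $Q\setminus P$, and let $\mu_1<\cdots<\mu_s$ be the $s$ smallest elements
of $P\setminus Q$. Put
\[a=(x_{\lambda_1},\ldots,x_{\lambda_s}),\qquad b=(y_{\mu_1},\ldots,y_{\mu_s}).\]
If some $j$ satisfies $a_j=f(b)_j$, give $xy$ the color $\lambda_j$ for one such $j$.
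Otherwise Proposition~\ref{prop:hat} provides a $j$ with $b_j=h(a)_j$, and we give
$xy$ the color $\mu_j$.

At the chosen position, one word has the value $v$ and the other does not. The other
value is smaller than $v$, since $P_w(x)=P_w(y)$ for $w>v$. This proves (i). Now drop
the naming convention, and let $xy$ be any edge of color $i$ with $x_i<y_i$. We
record two facts.
\begin{enumerate}
\item[(A)] $P_w(x)=P_w(y)$ for every $w>y_i$.
\item[(B)] The value $x_i$ is determined by $i$, the word $y$, and the set
$P_{y_i}(x)$.
\end{enumerate}
Fact (A) holds because the value $v$ used for this edge is $y_i$. For (B), the sets
$P_v(x)$ and $P_v(y)$ determine which of them comes first, both lists of positions,
and the index $j$ at which $i$ appears in its list. By the coloring rule, $x_i$ is the
$j$th coordinate of $f$ (if $P_v(x)$ comes first) or of $h$ (if $P_v(y)$ comes
first), applied to the entries of $y$ on the other list.

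Suppose that the vertices of a cycle of color $i$ have distinct $i$th coordinates.
Let $y$ be the vertex with the largest one, put $v=y_i$, and let $x\ne x'$ be the
neighbors of $y$ on the cycle. Deleting $y$ leaves a path from $x$ to $x'$ on which
all $i$th coordinates are less than $v$. Applying (A) to each edge of this path gives
$P_v(x)=P_v(x')$. Applying (B) to $xy$ and $x'y$ then gives $x_i=x'_i$, a
contradiction.
\end{proof}

We now apply this coloring with the words of a good $G$-code as the alphabet.

\begin{prop}\label{prop:step}
For every graph $G$ and $\eps>0$, there are a graph $H$ with
$\Theta(\bar H)>\Theta(\bar G)-\eps$ and a homomorphism $\pi\colon H\to G$ that is not
injective on the vertex set of any cycle of $H$.
\end{prop}
\begin{proof}
Choose a $G$-code $\{w^1,\ldots,w^q\}$ of some length $k$ with
$q^{1/k}>\Theta(\bar G)-\eps$, and take $s$ from Proposition~\ref{prop:hat}. For a
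large $m$, take $S\subseteq[q]^m$ from Proposition~\ref{prop:sep} and color its pairs
as in Proposition~\ref{prop:color}. Put
\[V(H)=S\times[m]\times[k],\qquad \pi(x,i,c)=(w^{x_i})_c.\]
Join $(x,i,c)$ to $(y,i,c)$ when $xy$ has color $i$ and the images of these two
vertices under $\pi$ are adjacent in $G$. There are no other edges, so $\pi$ is a
homomorphism.

Along a cycle of $H$, both $i$ and $c$ are constant, and the first entries form a
cycle of color $i$ in $S$. By Proposition~\ref{prop:color}(ii), two of them have the
same $i$th coordinate. The corresponding vertices have the same image under $\pi$.

To each $x\in S$, assign the word of length $mk$ whose entry in position $(i,c)$ is
the vertex $(x,i,c)$. If $x\ne y$ and $xy$ has color $i$, then $w^{x_i}\ne w^{y_i}$
by Proposition~\ref{prop:color}(i), so these codewords are adjacent in $G$ in some
coordinate $c$. Then $(x,i,c)$ and $(y,i,c)$ are adjacent in $H$. We have therefore
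found an $H$-code, and
\[\Theta(\bar H)\ge|S|^{1/(mk)}\ge q^{1/k}(m+1)^{-2sq/(mk)}.\]
Since $q$, $s$ and $k$ do not depend on $m$, this exceeds $\Theta(\bar G)-\eps$ when
$m$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:step} $g$ times, each time with $\eps/g$, to obtain
homomorphisms
\[H_g\to H_{g-1}\to\cdots\to H_0=G\]
with $\Theta(\bar H_g)>\Theta(\bar G)-\eps$. The upper bound
$\Theta(\bar H_g)\le\Theta(\bar G)$ holds because the composite homomorphism maps each
$H_g$-code injectively onto a $G$-code.

Call a closed walk in $H_j$ \emph{essential} if its image in $G$ is not contractible.
Let $\ell_j$ be the least length of an essential closed walk in $H_j$, or $\infty$ if
there is none. Clearly $\ell_j\ge3$. A shortest essential closed walk is a cycle.
Indeed, if it repeated a vertex, it would split at that vertex into two shorter
closed walks. Both would have contractible images, and then so would the whole walk.

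We claim that $\ell_{j+1}>\ell_j$ whenever $\ell_{j+1}$ is finite. Let $W$ be a
shortest essential closed walk in $H_{j+1}$. Then $W$ is a cycle, so by
Proposition~\ref{prop:step} its image in $H_j$ repeats a vertex. That image is
essential and is not a cycle, so its length $\ell_{j+1}$ exceeds $\ell_j$.

It follows that $\ell_g\ge g+3$, and we take $H=H_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
Write $p\in\mathcal P$ as a sum of monomials with coefficient $1$, treating repeated
monomials as different summands. Describe a summand $\sigma$ by the list
$(i_1,\ldots,i_d)$ of the indices of its variables. Let $X$ be the complement of
$p(\bar G_1,\ldots,\bar G_r)$. Its vertices are the tuples
$(\sigma;v_1,\ldots,v_d)$ with $v_t\in V(G_{i_t})$. Two of them are adjacent exactly
when they belong to different summands, or they belong to the same summand and their
$t$th entries are adjacent in $G_{i_t}$ for some $t$. This description shows that any
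homomorphisms $H_i\to G_i$ induce a homomorphism from the complement of
$p(\bar H_1,\ldots,\bar H_r)$ to $X$, which gives the upper bound.

By Theorem~\ref{thm:main}, there is a homomorphism $\rho\colon Y\to X$ such that $Y$
has no odd cycle of length at most $g$ and $\Theta(\bar Y)>\Theta(\bar X)-\eps$. For a
summand $\sigma$ and $t\in[d]$, define a subgraph $Y_{\sigma,t}$ of $Y$ as follows. Its
vertices are those that $\rho$ maps into $\sigma$. Its edges are the edges $yy'$ of
$Y$ between such vertices for which the $t$th entries of $\rho(y)$ and $\rho(y')$ are
adjacent. Taking the $t$th entry of $\rho$ is a homomorphism
$Y_{\sigma,t}\to G_{i_t}$.

Let $H_i$ be the disjoint union of one isolated vertex and all the graphs
$Y_{\sigma,t}$ with $i_t=i$, over all $p\in\mathcal P$. It has a homomorphism to $G_i$
and no odd cycle of length at most $g$. For a fixed $p$, send a vertex $y$ of $Y$ lying
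over $\sigma$ to $(\sigma;y,\ldots,y)$, where the $t$th entry is the copy of $y$ in
$Y_{\sigma,t}$. If $yy'$ is an edge of $Y$, then either $y$ and $y'$ lie over different
summands or $yy'$ is an edge of some $Y_{\sigma,t}$. So this map is a homomorphism from
$Y$ to the complement of $p(\bar H_1,\ldots,\bar H_r)$, and
\[\Theta\bigl(p(\bar H_1,\ldots,\bar H_r)\bigr)\ge\Theta(\bar Y)>\Theta(\bar X)-\eps.
\qedhere\]
\end{proof}

\section{Further Remarks Concerning the Construction}
Although $H$ may have many short even cycles, the map $H\to G$ locally passes through
a tree.

\begin{prop}
Let $H\to G$ be as in Theorem~\ref{thm:main}. Its restriction to any connected
subgraph of $H$ with at most $g$ vertices factors through a tree.
\end{prop}
\begin{proof}
The fundamental group of the subgraph is generated by conjugates of its cycles. These
have length at most $g$, so their images are contractible. Hence the restriction lifts
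to the universal cover of the relevant component of $G$, which is a tree.
\end{proof}

The construction also respects orientations. For a loopless digraph $D$, call a subset
of $V(D)^k$ a \emph{$D$-code} if, for each ordered pair of distinct words, some
coordinate carries an arc from the first word to the second. The \emph{Sperner
capacity} $\Sigma(D)$ is the supremum of $|S|^{1/k}$ over all $D$-codes $S$ of all
lengths $k$.

\begin{prop}
For every loopless digraph $D$, positive integer $g$ and $\eps>0$, there is a digraph
$D'$ with a homomorphism to $D$ such that $\Sigma(D')>\Sigma(D)-\eps$ and the
underlying graph of $D'$ has no odd cycle of length at most $g$.
\end{prop}
\begin{proof}
In the proof of Proposition~\ref{prop:step}, start from a $D$-code. Draw an arc from
$(x,i,c)$ to $(y,i,c)$ when $xy$ has color $i$ and there is an arc from $\pi(x,i,c)$ to
$\pi(y,i,c)$. For an ordered pair $(x,y)$ whose edge has color $i$, the codewords
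$w^{x_i}$ and $w^{y_i}$ are distinct, so some $c$ gives an arc in the required
direction. The estimate on the capacity is unchanged, and the arguments about cycles
apply to the underlying graphs.
\end{proof}

\begin{rmk}
The graphs we obtain are very large, because each application of
Proposition~\ref{prop:step} uses an entire code for the previous graph as its
alphabet. The strategy of Alon, Ben-Eliezer, Shangguan and Tamo \cite{ABST20} makes $s$
polynomial in $q$, but the alphabet still grows at least exponentially in each step.
\end{rmk}

\section*{Appendix. Proofs of Corollaries \ref{cor:prefix} and \ref{cor:ramsey}}
\subsection*{Proof of Corollary \ref{cor:prefix}}
Apply Theorem~\ref{thm:main} with $G=\bar X$ and $g=2^{k_0}+1$, and let $Y=\bar H$.
Suppose there is an $H$-code of length $k\le k_0$ with $2^k+1$ words. The vertices that
appear in any one coordinate induce a subgraph of $H$ with at most $g$ vertices, which
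must be bipartite. Fix a bipartition for each coordinate. By the pigeonhole principle,
two of the words lie on the same side in all $k$ coordinates. These words are adjacent
in no coordinate, a contradiction.

\subsection*{Proof of Corollary \ref{cor:ramsey}}
Given a coloring of $K_n$ as in the definition of $M_k(T,F)$, the $k$ homomorphisms to
$T$ turn the $n$ vertices into a $T$-code of length $k$. Hence
$M_k(T,F)\le\Theta(\bar T)^k$.

Conversely, apply Theorem~\ref{thm:main} with $G=T$ and $g=|V(F)|$. Since $F$ has an odd
cycle of length at most $g$, it has no homomorphism to $H$. Take a largest $H$-code of
length $k$, and color each pair of words with a coordinate in which they are adjacent.
Each color class has a homomorphism to $H$. It therefore has one to $T$ and none from
$F$, so $M_k(T,F)\ge\alpha(\bar H^{\boxtimes k})$. By supermultiplicativity,
$\alpha(\bar H^{\boxtimes k})^{1/k}$ tends to $\Theta(\bar H)$, and thus
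\[\liminf_{k\to\infty}M_k(T,F)^{1/k}\ge\Theta(\bar H)>\Theta(\bar T)-\eps.\]
Now let $\eps\to0$. For the last statement, take $T=K_q$ and $F=C_{2g+1}$, which has a
homomorphism to every odd cycle of length at most $g$.

\end{document}
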